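\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Formal Monodromy and Differential Galois Groups over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K=k((t))$ with $k$ of characteristic zero. We give a short proof of the theorem of Bachmayr, Harbater and Hartmann that every linear algebraic group over $K$ is a differential Galois group over every finitely generated extension of $K$ carrying a nonzero derivation with constant field $K$. The given differential field is expanded into power series, and a formal Riemann-Hilbert problem is then solved by partial fractions. The proof does not use the differential Galois correspondence, Tannakian categories or the Kovacic trick, and it quotes no patching theorem.
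\end{abstract}
\maketitle

\section*{Introduction}

The algebraic relations among the solutions of a linear differential equation are governed by a linear algebraic group over the constants, the differential Galois group of the equation. The inverse problem asks for all the groups that arise in this way over a fixed differential field.

Over $\C(x)$ every group arises. Tretkoff and Tretkoff (\cite{TT}) proved this by choosing finitely many matrices that generate a Zariski dense subgroup and realizing them as monodromy matrices of a regular singular equation. Hartmann (\cite{Hart}) replaced $\C$ by any algebraically closed field of characteristic zero. That case can now also be deduced from the complex one by specialization (\cite{FW}; see also \cite{SW}). For real constants, see \cite{Dyc}.

This paper concerns the constant field $K=k((t))$. Bachmayr (n\'ee Maier), Harbater and Hartmann (\cite{BHH}) solved the inverse problem over all finitely generated differential fields $L\neq K$ with field of constants $K$. Their theorem is the basis of the later results on $k((x,t))$ in \cite{BHHemb} and on large fields in \cite{BHHP}. We give a new proof of it in full generality (Theorem~\ref{main}).

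The proof in \cite{BHH}, which is the only earlier one that we know, runs as follows. Structure theory is used to generate the group by additive, multiplicative and finite cyclic subgroups over a finite extension of $K$. These three types are realized separately and put into the right representation by Tannakian duality. The results are glued by the patching theorems of \cite{HH}, and the group is identified by the Galois correspondence. Hilbert's Theorem~90 then gives descent to $K(x)$. A further argument, the Kovacic trick, passes from all powers of the group over $K(x)$ to the group itself over $L$.

Our proof also glues local solutions, but three changes remove most of these steps.
\begin{enumerate}[(1)]
\item We prescribe group elements instead of subgroups. For any matrix $g$, one formula gives a local solution with formal monodromy $g$. As over $\C$, it then suffices to take generators of a dense subgroup.
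\item We write the group as the stabilizer of a vector. The Picard-Vessiot ring then has an explicit presentation, and its simplicity can be checked directly. No intersection theorem for fields of fractions is needed, and gluing reduces to a recursion on principal parts. The recursion has a unique solution, which gives descent to $K$ at once.
\item We embed $L$ into a field of power series at the outset, and place all singularities in a disc on which the elements of $L$ are meromorphic. The monodromy automorphisms then fix $L$, so a general $L$ is treated in the same way as $K(x)$.
\end{enumerate}
Apart from basic facts on commutative rings and algebraic groups, we quote only Chevalley's theorem on stabilizers and the Newton-Puiseux theorem. No result of differential Galois theory is assumed.

Several of the ideas used here are due to others. From \cite{BHH} we take the factorization of fundamental matrices, the use of free Galois orbits on a rescaled line, and the logarithm and roots of $1-t/x$ as local solutions. For finite groups and finite group schemes the method goes back to \cite{Harb} and \cite{MB}, and an elementary power series version is in \cite{HV}. Formal monodromy is classical (\cite[Ch.~3]{vdPS}), as is the replacement of $\lambda\mapsto e^{2\pi i\lambda}$ by an abstract homomorphism (\cite[Ch.~VI]{Saa}; see the introduction of \cite{BW}). Proposition~\ref{criterion} is a variant of the usual torsor description of Picard-Vessiot rings (\cite[Ch.~1]{vdPS}, \cite{BHHW}). Proposition~\ref{taylor} is a formal analog of Seidenberg's embedding theorem (\cite{Sei}, \cite{PPR}), and the inclusion \eqref{blowup} is used in \cite{BHHemb} to solve embedding problems. What we believe to be new is the use of such an embedding in place of the Kovacic trick, and the way these ingredients combine into a direct proof.

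\medskip

{\bf Organization of the paper:} Section~\ref{sec PV} shows how to recognize a Picard-Vessiot ring and its group from monodromy automorphisms. Section~\ref{sec patching} introduces the field of series in which we work and glues local solutions there. Section~\ref{sec constructing} constructs the local solutions and the embedding of $L$. Section~\ref{sec inverse} proves the main theorem.

\section{Picard-Vessiot theory}\label{sec PV}

Every field in this paper has characteristic zero. A linear algebraic group over a field $K$ is an affine group scheme of finite type over $K$; such a scheme is geometrically reduced. The constants of a differential ring $R$ are denoted by $C_R$.

Let $(L,\del)$ be a differential field with $C_L=K$. A \textbf{Picard-Vessiot ring} for $A\in L^{n\times n}$ is a differential $L$-algebra $R=L[Y,Y^{-1}]$, generated by the entries of a matrix $Y\in\GL_n(R)$ with $\del(Y)=AY$ and of its inverse, such that $C_R=K$ and $R$ has no differential ideals other than $0$ and $R$. Its \textbf{differential Galois group} is the functor
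\[S\mapsto\Aut^\del(R\otimes_KS/L\otimes_KS)\]
on $K$-algebras. A group is a \textbf{differential Galois group over $L$} if it is $K$-isomorphic to such a functor. Multiplying $\del$ by an element of $L^\times$ changes neither constants, nor differential ideals, nor differential automorphisms, so it does not affect this property.

If $V$ is a finite dimensional representation of $\GL_n$ over $K$, if $v\in V$, and if $Y\in\GL_n(S)$ for a $K$-algebra $S$, then $Yv\in V\otimes_KS$ is defined. Its coordinates with respect to a $K$-basis of $V$ are polynomials over $K$ in the entries of $Y$ and $Y^{-1}$.

\subsection{Stabilizers and generators}

Both parts of the following lemma are well known; for (b), see \cite{TT} or \cite[Lemma~5.13]{vdPS}.

\begin{lem}\label{groups}
Let $G$ be a linear algebraic group over $K$.
\begin{enumerate}[(a)]
\item For some $n$, the group $G$ is $K$-isomorphic to the stabilizer in $\GL_n$ of a vector $v$ in a finite dimensional representation $V$ of $\GL_n$ over $K$.
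\item The group $G(\overline K)$ has a finitely generated Zariski dense subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Embed $G$ in some $\GL(U)$. Chevalley's theorem (\cite[Prop.~3.1(a),(b)]{Del}) says that $G$ is the stabilizer of a line $Ku$ in a finite direct sum $T(U)$ of tensor spaces $U^{\otimes i}\otimes(U^*)^{\otimes j}$. Let $\chi$ be the character of $G$ on this line. Put $U'=U\oplus Ku_0$, let $p$ be the projection onto $Ku_0$ along $U$, and let
\[v=(p,\,u\otimes u_0)\in\End(U')\oplus\bigl(T(U')\otimes U'\bigr).\]
An element of $\GL(U')$ fixes $p$ if and only if it has the block form $g\oplus c$. It then fixes $u\otimes u_0$ if and only if $gu=c^{-1}u$. So the stabilizer of $v$ is $\{g\oplus\chi(g)^{-1}\mid g\in G\}\cong G$.

(b) We work over $\overline K$. Choose a finitely generated subgroup whose closure $H$ has maximal dimension. For every $g\in G(\overline K)$, the closure of $\langle H,g\rangle$ has identity component $H^0$. So $H^0$ is normal, and every point of the linear algebraic group $G/H^0$ has finite order. This quotient therefore contains neither $\mathbb G_a$ nor $\mathbb G_m$, and so it is finite. Now adjoin coset representatives to the chosen subgroup.
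\end{proof}

\subsection{Recognizing a Picard-Vessiot ring}

In the next statement the overfield $E$ may have new constants.

\begin{prop}\label{criterion}
Let $L\subseteq E$ be differential fields with $C_L=K$ and $C_E=\Omega$. Let $G\le\GL_n$ be the stabilizer of a vector $v$ in a representation $V$ over $K$. Suppose that $Y\in\GL_n(E)$ has the following properties.
\begin{enumerate}[(a)]
\item The matrix $A=\del(Y)Y^{-1}$ and the vector $y=Yv$ have coordinates in $L$.
\item There are $g_1,\dots,g_r\in G(\Omega)$ generating a Zariski dense subgroup of $G_{\overline\Omega}$, and automorphisms $\mu_1,\dots,\mu_r$ of $E$, trivial on $L$ and on $\Omega$, with $\mu_i(Y)=Yg_i$.
\end{enumerate}
Then $L[Y,Y^{-1}]$ is a Picard-Vessiot ring over $L$ with differential Galois group $G$.
\end{prop}

\begin{proof}
Let $Z$ be a matrix of indeterminates, and extend $\del$ to $L[Z,Z^{-1}]$ by $\del(Z)=AZ$. Let $\mathfrak a$ be the ideal generated by the coordinates of $Zv-y$, and put $R=L[Z,Z^{-1}]/\mathfrak a$. Over $E$, the matrix $X=Y^{-1}Z$ is constant, and $Zv-y=Y(Xv-v)$. So $E\otimes_L\mathfrak a$ is generated by the coordinates of $Xv-v$, which are constants. Hence $E\otimes_L\mathfrak a$ is a differential ideal, and so is its contraction $\mathfrak a$. Moreover
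\[E\otimes_LR=E\otimes_\Omega\Omega[G],\]
and the constants of this ring form the coordinate ring $\Omega[G]=\Omega[X,X^{-1}]/(Xv-v)$. The automorphism $\mu_i\otimes\mathrm{id}_R$ fixes $\Omega$ and sends $X$ to $g_i^{-1}X$. Thus it acts on $\Omega[G]$ by a left translation.

Let $I\neq R$ be a differential ideal of $R$, and put $J=(E\otimes_LI)\cap\Omega[G]$. Take coordinates with respect to an $\Omega$-basis of $\Omega[G]$. Like any subspace, $E\otimes_LI$ is spanned by its nonzero elements of minimal support. If such an element is scaled to have one coordinate equal to $1$, its derivative has smaller support and therefore vanishes. So $J$ spans $E\otimes_LI$. Now $J$ is a proper ideal of $\Omega[G]$, so it has a zero in $G(\overline\Omega)$. It is also stable under left translation by the $g_i^{\pm1}$, so its zeros are dense. Hence $J=0$ and $I=0$.

If $c\in C_R$, then $1\otimes c\in\Omega[G]$ is invariant under the same translations, so it lies in $\Omega\subseteq E\otimes1$. This forces $c\in L$, and so $c\in K$. Therefore $R$ is a Picard-Vessiot ring, and the differential homomorphism $Z\mapsto Y$ identifies it with $L[Y,Y^{-1}]$.

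Finally, let $S$ be a $K$-algebra and $\sigma\in\Aut^\del(R\otimes_KS/L\otimes_KS)$. The matrix $g=Z^{-1}\sigma(Z)$ is constant, so it lies in $\GL_n(S)$. Since $\sigma$ fixes $Zv=y$, we have $g\in G(S)$. Conversely, for $g\in G(S)$ the substitution $Z\mapsto Zg$ preserves the relation $Zv=y$ and commutes with $\del$. So $\sigma\mapsto g$ is an isomorphism onto $G(S)$, functorial in $S$.
\end{proof}

\section{Patching by partial fractions}\label{sec patching}

From now on $K=k((t))$. Fix an algebraically closed field $\kappa\supseteq k$ of infinite transcendence degree over $k$. For a positive integer $e$, which will be chosen in Section~\ref{sec inverse}, put
\[\pi=t^{1/e},\qquad\Omega=\kappa((\pi)),\qquad F=\kappa(z)((\pi)),\qquad x=\pi z.\]
We give $F$ the derivation $\del=\pi^{-1}\,d/dz$, applied to each coefficient. Then $\del(x)=1$ and $C_F=\Omega$. Congruences modulo powers of $\pi$ refer to the ring $\kappa(z)[[\pi]]$.

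For $a\in\kappa\pi$, we call a function in $\kappa(z)$ \emph{regular at $a$} if it has no pole at $z=a/\pi$. Let $\Ocal_a\subseteq F$ be the ring of series all of whose coefficients are regular at $a$, and let $F_a=\Frac(\Ocal_a)$. Similarly, let $\Ocal_\infty$ be the ring of series whose coefficients have no pole at $z=\infty$. All of these are differential $\Omega$-algebras. For $a\in\kappa\pi$ we have $\Omega[x]\subseteq\Ocal_a$, and since $\pi^ix^j=z^j\pi^{i+j}$ we also have
\begin{equation}\label{blowup}
\kappa[[\pi,x]]\subseteq\kappa[z][[\pi]]\subseteq\Ocal_a,
\end{equation}
with $\del$ restricting to $d/dx$. Expanding coefficients in powers of $u=z-a/\pi=(x-a)/\pi$ embeds $\Ocal_a$ into $\kappa[[u,\pi]][1/\pi]\subseteq\Omega[[u]]$. This gives an embedding of differential $\Omega(x)$-algebras
\begin{equation}\label{expansion}
F_a\hookrightarrow\Omega((x-a)).
\end{equation}

Let $\Gamma$ be the group of automorphisms of $F$ that are obtained by applying an element of $\Aut(\kappa/k)$ to the coefficients and substituting $\pi\mapsto\zeta\pi$, $z\mapsto\zeta^{-1}z$, where $\zeta^e=1$. Each $\sigma\in\Gamma$ fixes $K(x)$, commutes with $\del$, permutes $\kappa\pi$, and maps $\Ocal_a$ onto $\Ocal_{\sigma(a)}$. We have $\Omega^\Gamma=K$. Writing rational functions in lowest terms with monic denominator, we obtain $\Omega(x)^\Gamma=K(x)$.

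For the rest of the paper, $v$ denotes a vector in a finite dimensional representation $V$ of $\GL_n$ over $K$.

\begin{Def}
A matrix $W\in\GL_n(F)$ is \textbf{admissible} if $W\equiv1\pmod\pi$ and both $\del(W)W^{-1}$ and $Wv$ have coordinates in $\Omega(x)$.
\end{Def}

Since $V$ and $v$ are defined over $K$, the group $\Gamma$ permutes the admissible matrices.

\begin{thm}\label{patching}
Let $(Y_a)_{a\in\kappa\pi}$ be admissible matrices, all but finitely many equal to $1$, such that $\sigma(Y_a)=Y_{\sigma(a)}$ for all $\sigma\in\Gamma$ and all $a$. Then there is a matrix $Y\in\GL_n(F)$ such that
\begin{enumerate}[(a)]
\item $B_a:=YY_a^{-1}$ lies in $\GL_n(\Ocal_a)$ for every $a\in\kappa\pi$, and
\item $A=\del(Y)Y^{-1}$ and $Yv$ have coordinates in $K(x)$.
\end{enumerate}
\end{thm}

\begin{proof}
We look for $Y=1+\sum_{j\ge1}U_j\pi^j$ with $U_j\in\kappa(z)^{n\times n}$ vanishing at $\infty$. Then $B_a\equiv1\pmod\pi$, so (a) just says that the coefficients of $B_a$ are regular at $a$. Writing $Y_a^{-1}=1+\sum_{j\ge1}C_{a,j}\pi^j$, the coefficient of $\pi^j$ in $B_a$ is
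\[U_j+U_{j-1}C_{a,1}+\dots+U_1C_{a,j-1}+C_{a,j}.\]
So once $U_1,\dots,U_{j-1}$ are known, (a) prescribes the principal part of $U_j$ at every $a$, and this principal part is zero whenever $Y_a=1$. By partial fractions, exactly one $U_j$ has these principal parts and vanishes at $\infty$. Hence there is exactly one $Y$ of the above form satisfying (a). For $\sigma\in\Gamma$, the matrix $\sigma(Y)$ is also of this form and satisfies (a). So $\sigma(Y)=Y$.

Choose a nonzero $q\in\Omega[x]$ that is a common denominator for all $A_a=\del(Y_a)Y_a^{-1}$ and all $Y_av$. For every $a\in\kappa\pi$,
\[qA=q\,\del(B_a)B_a^{-1}+B_a(qA_a)B_a^{-1}\qquad\text{and}\qquad q\,Yv=B_a(q\,Y_av)\]
have coordinates in $\Ocal_a$. Let $f$ be a coordinate of $A$ or of $Yv$. Then $f\in\Ocal_\infty$, because $Y\in\GL_n(\Ocal_\infty)$. So each coefficient of the series $qf$ is a rational function of $z$ with no finite pole, and with a pole of order at most $\deg q$ at $\infty$. It is therefore a polynomial of degree at most $\deg q$. Thus $qf\in\Omega[x]$ and $f\in\Omega(x)$. Since $Y$ is fixed by $\Gamma$, so is $f$, and hence $f\in K(x)$.
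\end{proof}

\section{Constructing local extensions}\label{sec constructing}

\subsection{A building block with given monodromy}

Fix $a\in\kappa\pi$ and an integer $c\ge2$. Consider the following elements of $F$, where $\lambda\in\Q[t]$:
\[w=\frac{x-a}{x-a-\pi^c},\qquad
\ell=\log w=\sum_{j\ge1}\frac1j\Bigl(\frac{\pi^{c-1}}{z-a/\pi}\Bigr)^j,\qquad
w^\lambda=\exp(\lambda\ell).\]
Here $\ell\equiv0$ and $w^\lambda\equiv1\pmod{\pi^{c-1}}$, and $\del(\ell)=\del(w)/w\in\Omega(x)^\times$. The derivation $\theta=\del(\ell)^{-1}\del$ satisfies $\theta(\ell)=1$ and $\theta(w^\lambda)=\lambda w^\lambda$. By \eqref{expansion}, the field $F_a$ embeds into $\Omega((x-a))=\Omega((w))$, where $\theta$ acts as $w\,d/dw$. Looking at Laurent coefficients in $w$, we see that
\begin{equation}\label{residues}
\theta(f)\notin\Omega^\times\quad\text{and}\quad\theta(f)+\lambda f\ne0
\qquad\text{for all }f\in F_a^\times\text{ and }\lambda\in\Omega\smallsetminus\Z.
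\end{equation}

\begin{lem}\label{independence}
Let $\Lambda_0\subseteq\Q[t]$ be a set whose elements are pairwise incongruent modulo $\Z$. Then the elements $w^\lambda\ell^j$ with $\lambda\in\Lambda_0$ and $j\ge0$ are linearly independent over $F_a$.
\end{lem}

\begin{proof}
We may assume that $\Lambda_0$ is finite. List these monomials in order of increasing $j$. If the lemma fails, there is a first one that is an $F_a$-linear combination of its predecessors, say $w^\lambda\ell^j=\sum f_{\nu,i}w^\nu\ell^i$. Applying $\theta-\lambda$ gives
\[j\,w^\lambda\ell^{j-1}=\sum\bigl(\theta(f_{\nu,i})+(\nu-\lambda)f_{\nu,i}+(i+1)f_{\nu,i+1}\bigr)w^\nu\ell^i.\]
Only predecessors of $w^\lambda\ell^j$ occur here, so we may compare coefficients. For $\nu\neq\lambda$, a largest $i$ with $f_{\nu,i}\ne0$ would contradict \eqref{residues}. So only terms with $\nu=\lambda$ occur, and in particular $j>0$. As $f_{\lambda,j}=0$, the coefficient of $w^\lambda\ell^{j-1}$ yields $\theta(f_{\lambda,j-1})=j$. This again contradicts \eqref{residues}.
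\end{proof}

\begin{prop}\label{block}
Let $k\subseteq k'\subseteq\kappa$ be an intermediate field, let $K'=k'((\pi))$, and let $a\in k'\pi$. Suppose that $g\in\GL_n(K')$ fixes $v$ and has all its eigenvalues in $K'$. Then there are an admissible matrix $W$ with entries in $k'(z)((\pi))$ and an automorphism $\mu$ of the field $F_a(W)\subseteq F$ over $F_a$ such that $\mu(W)=Wg$.
\end{prop}

\begin{proof}
The eigenvalues of $g$ generate a subgroup $\Delta$ of $K'^\times$. Its torsion subgroup is cyclic, so $\Delta\cong\Z/m\Z\times\Z^s$ for some $m\geq1$ and $s\geq0$. Hence there is a surjective homomorphism
\[\varepsilon\colon\Lambda=\tfrac1m\Z\oplus\Z t\oplus\dots\oplus\Z t^s\longrightarrow\Delta\]
with kernel $\Z$. Write the Jordan decomposition of $g$ over $K'$ as $g=\exp(N)\sum_i\varepsilon(\lambda_i)P_i$. Here $\lambda_i\in\Lambda$, the $P_i$ are the projections onto the generalized eigenspaces, and $N$ is nilpotent and commutes with them. Choose $c\geq2$ so large that $\pi^{c-1}N$ and all $\pi^{c-1}P_i$ are $\equiv0\pmod\pi$, and put
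\[W=\exp(\ell N)\sum_iw^{\lambda_i}P_i.\]
Then $W$ has entries in $k'(z)((\pi))$, we have $W\equiv1\pmod\pi$, and
\begin{equation}\label{euler}
\del(W)W^{-1}=\frac{\del(w)}{w}\Bigl(N+\sum_i\lambda_iP_i\Bigr)\in\Omega(x)^{n\times n}.
\end{equation}

Let $\Lambda_0\ni0$ be a set of representatives of $\Lambda/\Z$. By Lemma~\ref{independence}, the ring $D=F_a[\ell,w^\lambda\mid\lambda\in\Lambda]$ has the $F_a$-basis $w^\lambda\ell^j$ ($\lambda\in\Lambda_0$, $j\ge0$). Define an $F_a$-linear bijection $\mu$ of $D$ on this basis by
\[\mu(w^\lambda\ell^j)=\varepsilon(\lambda)\,w^\lambda(\ell+1)^j.\]
Since $w\in F_a$ and $\varepsilon(\Z)=1$, this formula holds for all $\lambda\in\Lambda$. So $\mu$ is a ring automorphism, and visibly $\mu(W)=Wg$. Its extension to $\Frac(D)$ therefore restricts to an automorphism of $F_a(W)$.

It remains to check that $Wv$ has coordinates in $\Omega(x)$. The entries of $W$ and $W^{-1}$ lie in $\Omega(x)[\ell,w^\lambda\mid\lambda\in\Lambda]$. So each coordinate of $Wv$ has the form $\sum_{\lambda\in\Lambda_0}p_\lambda(\ell)w^\lambda$, where the $p_\lambda$ are polynomials over $\Omega(x)$. From $\mu(Wv)=Wgv=Wv$ we get $\varepsilon(\lambda)p_\lambda(\ell+1)=p_\lambda(\ell)$ for each $\lambda\in\Lambda_0$. Comparing leading coefficients shows that $p_\lambda=0$ for $\lambda\ne0$. The polynomial $p_0$ is periodic, so it lies in $\Omega(x)$.
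\end{proof}

\subsection{Expanding a differential field into power series}

The Newton-Puiseux theorem (\cite[Ch.~IV, \S2, Prop.~8]{Ser}) states that the field $\Pcal=\bigcup_e\kappa((t^{1/e}))$ is algebraically closed. We need two consequences.

First, elements of $\kappa$ that are algebraically independent over $k$ remain so over $K$, as one sees by comparing coefficients. So $\Pcal$ has infinite transcendence degree over $K$, and every finitely generated extension of $K$ embeds into $\Pcal$ over $K$.

Second, take $\overline K$ inside $\Pcal$. Then each element of $\overline K$ lies in $k'((t^{1/e}))$ for some $e$ and some finite extension $k'/k$. Indeed, its orbit under $\Aut(\kappa/k)$ is finite, say of size $d$. Every element of the field generated over $k$ by its coefficients then has degree at most $d$ over $k$, so this field is finite over $k$.

\begin{prop}\label{taylor}
Let $L/K$ be a finitely generated field extension with a nonzero $K$-linear derivation $\del$. After multiplying $\del$ by an element of $L^\times$, there are an integer $e\geq1$ and a differential $K$-embedding of $L$ into $\bigl(\Frac(\kappa[[t^{1/e},x]]),\,d/dx\bigr)$ whose image contains $x$.
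\end{prop}

\begin{proof}
Choose $\xi\in L$ with $\del(\xi)\ne0$, and rescale $\del$ so that $\del(\xi)=1$. Then $\xi$ is transcendental over $K$. Let $B=K[b_1,\dots,b_m]$ be a subalgebra with $\xi\in B$ and $\Frac(B)=L$. After adjoining the inverse of a common denominator of the $\del(b_i)$, we may assume that $\del(B)\subseteq B$.

The image of the dominant morphism $\Spec B\to\Spec K[\xi]$ contains a nonempty open set, and hence a $K$-point. So after adding an element of $K$ to $\xi$, we may assume that $\xi$ is not a unit of $B$. Let $\mathfrak p$ be a prime of $B$ minimal over $\xi B$. It has height one, by Krull's principal ideal theorem. Embedding $\Frac(B/\mathfrak p)$ into $\Pcal$, we obtain a $K$-homomorphism $\phi\colon B\to\Pcal$ with kernel $\mathfrak p$.

After multiplying the $b_i$ by powers of $t$, all $\phi(b_i)$ lie in $\kappa[[t^{1/e}]]$ for some $e$. Put $B_0=k[[t]][b_1,\dots,b_m]$, so that $B=B_0[1/t]$. Choose $h\geq0$ with $t^h\del(b_i)\in B_0$ for all $i$, and replace $\del$ and $\xi$ by $t^h\del$ and $t^{-h}\xi$. Now $\del(B_0)\subseteq B_0$, and we still have $\del(\xi)=1$ and $\phi(\xi)=0$.

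By the Leibniz rule, the Taylor expansion
\[\tau\colon B\to\Pcal[[x]],\qquad b\mapsto\sum_{j\ge0}\phi(\del^jb)\frac{x^j}{j!},\]
is a differential homomorphism of $K$-algebras. It maps $B_0$ into $\kappa[[t^{1/e},x]]$ and $\xi$ to $x$. Its kernel is a prime ideal that is contained in $\mathfrak p$ and does not contain $\xi$. Since $\mathfrak p$ has height one, the kernel is zero. So $\tau$ extends to the required embedding of $L$.
\end{proof}

\section{The inverse problem}\label{sec inverse}

We can now prove the main theorem of \cite{BHH}.

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero and $K=k((t))$. Let $L$ be a finitely generated field extension of $K$, equipped with a nonzero derivation whose field of constants is $K$. Then each linear algebraic group $G$ over $K$ is a differential Galois group over $L$.
\end{thm}

\begin{proof}
By Lemma~\ref{groups}, we may assume that $G\le\GL_n$ is the stabilizer of a vector $v\in V$, and we may choose $g_1,\dots,g_r\in G(\overline K)$ generating a Zariski dense subgroup. This subgroup remains dense over any extension of $\overline K$.

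Rescale the derivation and embed $L$ as in Proposition~\ref{taylor}; the integer $e$ there may be replaced by any multiple. Choose such a multiple, and a finite Galois extension $k'/k$ in $\kappa$ containing the $e$-th roots of unity, so that $K'=k'((\pi))$ contains the entries and eigenvalues of all the $g_i$. By \eqref{blowup}, we have inclusions of differential fields
\[K(x)\subseteq L\subseteq F_a\subseteq F\qquad\text{for every }a\in\kappa\pi.\]

The group $\Gamma$ acts $k$-linearly on $k'\pi$ through a finite quotient $\overline\Gamma$. An element of $\Gamma$ that is trivial on $k'\pi$ fixes $\pi$, $k'$ and $z$, so $\overline\Gamma$ also acts on $k'(z)((\pi))$. The points of $k'\pi$ with nontrivial stabilizer in $\overline\Gamma$ lie in finitely many proper $k$-subspaces. Since $k$ is infinite, we can choose $a_1,\dots,a_r\in k'\pi$ with trivial stabilizers and in distinct orbits.

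Apply Proposition~\ref{block} to $a_i$ and $g_i$, obtaining an admissible matrix $W_i$ over $k'(z)((\pi))$ and an automorphism $\mu_i$ of $F_{a_i}(W_i)$. Put $Y_{\sigma(a_i)}=\sigma(W_i)$ for $\sigma\in\overline\Gamma$ and $1\le i\le r$, and put $Y_a=1$ for all other $a\in\kappa\pi$. Theorem~\ref{patching} yields a matrix $Y$ such that $\del(Y)Y^{-1}$ and $Yv$ have coordinates in $K(x)\subseteq L$, and such that $Y=B_{a_i}W_i$ with $B_{a_i}\in\GL_n(F_{a_i})$.

Let $E\subseteq F$ be the field generated by $L$, $\Omega$ and the entries of $Y$. It is a differential field with constants $\Omega$, and it is contained in each $F_{a_i}(W_i)$. The automorphism $\mu_i$ is trivial on $F_{a_i}$, which contains $L$ and $\Omega$, and
\[\mu_i(Y)=B_{a_i}W_i\,g_i=Yg_i.\]
So $\mu_i$ restricts to an automorphism of $E$. By Proposition~\ref{criterion}, $L[Y,Y^{-1}]$ is a Picard-Vessiot ring over $L$ with differential Galois group $G$.
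\end{proof}

\begin{rem}
Finite generation of $L$ was used only in Proposition~\ref{taylor}. So the same proof applies to $L=\Frac(k[[x,t]])$ with the derivation $d/dx$, and it shows that every linear algebraic group over $K$ is a differential Galois group over this field. In \cite[Theorem~B]{BHHemb}, that statement was deduced from the results of \cite{BHH}.
\end{rem}

\end{document}
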